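\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\db}[1]{\mathbf D^b(\operatorname{coh}(#1))}
\newcommand{\dsing}[1]{\mathbf D_{\rm Sg}(#1)}
\newcommand{\dsingq}[1]{\mathbf D'_{\rm Sg}(#1)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\rhom}{\mathbf R\mathcal Hom}
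\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Crit}{Crit}

\title[Equivalences defined by correspondences]{Triangulated categories of singularities and equivalences defined by correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orlov proved that the zero scheme of a regular section of a vector bundle and the associated divisor in the projective bundle have equivalent triangulated categories of singularities. We extend this to arbitrary proper local complete intersection correspondences. Such a correspondence gives an equivalence if it has middle dimension and identifies the projectivized schemes of singularities. For embedded correspondences finite over the target, over an algebraically closed field of characteristic not $2$, these conditions are also necessary. If the dimensions of the two varieties differ, an equivalence of this kind forces the source to be a local complete intersection and the target to have hypersurface singularities. We deduce a nonlinear form of Kn\"orrer periodicity for Landau-Ginzburg models.
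\end{abstract}

\maketitle

\section*{Introduction}

The triangulated category of singularities $\dsing X$ of a noetherian scheme is what remains of $\db X$ when the perfect complexes are made zero \cite{O1}. For the fibres of a superpotential it describes the D-branes of type B in a Landau-Ginzburg model. It does not determine the dimension of $X$, as Kn\"orrer periodicity shows \cite{Kn}.

Orlov found a global form of this phenomenon \cite[Theorem 2.1]{O2}. Let $X$ be the zero scheme of a regular section of a vector bundle $\cE$ on a regular scheme $S$, and let $Y\subset\bP(\cE^\vee)$ be the divisor given by the same section. The scheme $Z=\bP(\cE^\vee|_X)$ projects to $X$ and lies in $Y$. His theorem says that pulling back to $Z$ and pushing forward to $Y$ is an equivalence $\dsing X\cong\dsing Y$.

This theorem has been extended several times. Burke and Walker \cite{BW} allowed mixed characteristic and, with relative categories, a singular base. Hirano \cite{Hi} treated gauged Landau-Ginzburg models. Jiang and Leung \cite{JL} and Jiang \cite{Ji} extended the underlying semiorthogonal decomposition to projectivizations of two-term complexes. In all these results the equations are linear along the fibres of a bundle. Other equivalences come from Morse-Bott functions \cite{Te}, from isomorphic formal completions \cite{O3}, and from derived equivalences of the ambient spaces \cite{BP}. Integral functors between categories of singularities are studied in \cite{DLM,La}, and abstract dg equivalences of isolated hypersurface singularities in \cite{Ka}.

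In this paper we take an arbitrary correspondence $X\xleftarrow{\,p\,}Z\xrightarrow{\,q\,}Y$ of local complete intersection morphisms and ask when $\mathbf Rq_*\mathbf Lp^*$ induces an equivalence. A local complete intersection $X$ has a projectivized scheme of singularities $\Sigma_X$ in the sense of \cite{AG}. For a hypersurface it is the subscheme cut out by the equation and its partial derivatives. The correspondence $Z$ induces a correspondence $\Lambda$ between $\Sigma_X$ and $\Sigma_Y$. We consider two conditions:
\begin{center}
$\Lambda$ is the graph of an isomorphism $\Sigma_X\cong\Sigma_Y$, \qquad $2\dim Z=\dim X+\dim Y$.
\end{center}
We prove that they give an equivalence if $p$ and $q$ are proper, and an equivalence up to direct summands if only $q$ is proper (Theorem \ref{main}). This holds over any regular base. No bundle structure is assumed, and Orlov's theorem is a special case.

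We then prove the converse over an algebraically closed field. If $Z\subset X\times Y$ is finite over $Y$, the two conditions are necessary in characteristic not $2$. If $q$ is an embedding, as in \cite{O2}, they are necessary in every characteristic (Theorem \ref{converse}). For proper $p$ and varieties of different dimensions, nothing has to be assumed about the singularities: an equivalence forces $X$ to be a local complete intersection and $Y$ to have hypersurface singularities (Theorem \ref{different}). Examples show that neither the finiteness nor the restriction on the characteristic can be dropped from Theorem \ref{converse}. We do not settle the converse for varieties of equal dimension that are not local complete intersections, or for correspondences not embedded in the product.

Both proofs in \cite{O2} begin with the full faithfulness of the functor on $\db X$, which fails in our generality. We show instead that the functor and its adjoint multiply certain stable Betti numbers by reciprocal powers of $2$. These numbers are the Betti numbers over intermediate hypersurfaces from the theory of support varieties \cite{Av1,AI}. The local calculations use Koszul matrix factorizations as in \cite{Dy,DM}. The statement is modelled on the contact transformations of Kashiwara and Schapira \cite[\S7.2]{KS}.

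\section{Categories of singularities and stable Betti numbers}

Fix a separated regular noetherian scheme $B$ of finite Krull dimension. Schemes are separated and of finite type over $B$ or over a field. We need non-transversal intersections, so we allow derived schemes. Zero loci, fibre products and functors are derived, and we omit $\mathbf R$ and $\mathbf L$ from direct and inverse images. The only exceptions are the schemes denoted by $\Sigma$, $\Lambda$ and $\Crit$, and fibre products involving them, which are ordinary.

A morphism $f:Z\to X$ is called {\sf lci} (or quasi-smooth) if locally $Z$ is the zero locus of finitely many functions on a scheme smooth over $X$. For ordinary schemes this is the usual notion. The cotangent complex $L_f$ is then perfect of amplitude $[-1,0]$. Its rank is a locally constant function $d_f$. For an lci scheme over a field, $\dim$ denotes this rank.

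We use the following standard facts (see \cite{AG,KR} and \cite[Ch.~6]{Lu}). Direct images commute with base change, and an lci morphism has finite Tor-dimension. If $f$ is lci and proper, then $f_*$ preserves bounded coherent complexes and perfect complexes. In that case $f_*$ has the right adjoint $f^!=f^*(-)\otimes\omega_f$, and $f^*$ has the left adjoint $f_*(-\otimes\omega_f)$, where $\omega_f$ is a line bundle shifted by $d_f$.

Let $X$ be lci over $B$. Denote by $\cD(X)$ the category of complexes with bounded quasi-coherent cohomology, and by $\cF(X)$ the subcategory of complexes of finite Tor-dimension. Objects of $\db X$ will be called coherent. A coherent object lies in $\cF(X)$ exactly when it is perfect. Put $\dsingq X=\cD(X)/\cF(X)$. The next lemma is a version of results of \cite{O1}.

\begin{lemma}\label{big}
Let $A$ and $A'$ be coherent.

{\rm 1)} Any morphism from $A$ to an object of $\cF(X)$ factors through a perfect complex. The functor $\dsing X\to\dsingq X$ is fully faithful.

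{\rm 2)} The map $\Ext^n(A,A')\to\Hom_{\dsing X}(A,A'[n])$ is bijective for $n\gg0$.
\end{lemma}

\begin{proof}
1) Put $A^\vee=\rhom(A,\cO_X)$ and let $F\in\cF(X)$. The map $A^\vee\otimes F\to\rhom(A,F)$ is an isomorphism. Indeed, it is so for perfect $A$. In general $A$ is locally approximated by a perfect complex with cone in very negative degrees, and for such a cone both sides lie in very positive degrees.

Write $F$ as a filtered homotopy colimit of perfect complexes $P_i$. Then $\Hom(A,F)=H^0(X,A^\vee\otimes F)=\varinjlim\Hom(A,P_i)$, which is the first claim. Consequently, any morphism $A_1\to A$ with cone in $\cF(X)$ can be precomposed with a morphism $A_2\to A_1$ so that $A_2\to A$ has perfect cone. This gives full faithfulness.

2) By \cite[Theorem I.3.3]{NS}, the complex of morphisms in the quotient is the cone of $\varinjlim\mathbf R\Hom(A,P)\to\mathbf R\Hom(A,A')$, where $P$ runs over the perfect complexes mapping to $A'$. The colimit is $\RG(X,A^\vee\otimes A')$. It is bounded above, because $X$ is Gorenstein and so $A^\vee$ is bounded.
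\end{proof}

For a $\bZ/2$-graded complex $C$ of vector spaces, let $h(C)\in\{0,1,\dots,\infty\}$ be the total dimension of its cohomology. For a $\bZ$-graded complex put $h_n(C)=\dim H^n(C)+\dim H^{n+1}(C)$.

\begin{lemma}\label{elem}
Let $C$ be a complex of flat modules over a noetherian ring $R$.

{\rm 1)} Let $n_0\le\infty$. If $H^n(C\otimes k(\mathfrak p))=0$ for all primes $\mathfrak p$ and all $n<n_0$, then $H^n(C\otimes N)=0$ for all modules $N$ and all $n<n_0$.

{\rm 2)} Let $C$ be $\bZ/2$-graded, and let $(R,\fm)$ be a regular local $K$-algebra of dimension $m$ with residue field $K$. Then $h(C\otimes_RK)\le 2^mh(C)$. Equality holds if every element of $\fm$ acts on $C$ null-homotopically. If equality holds and $h(C)<\infty$, then $\fm H(C)=0$.
\end{lemma}

\begin{proof}
1) It suffices to treat $N=R/J$. Let $J$ be maximal among the ideals for which the claim fails. A prime filtration of $R/J$ shows that $J$ is prime. By maximality, every nonzero element of $R/J$ acts injectively on $H^n(C/JC)$ for $n<n_0$. So this module embeds in its localization $H^n(C\otimes k(J))=0$, a contradiction.

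2) For $t\in\fm\setminus\fm^2$, the number $h(C/tC)$ is the sum of the dimensions of the kernel and the cokernel of $t$ on $H(C)$. Thus $h(C/tC)\le 2h(C)$. Equality holds if $tH(C)=0$, and only then if $h(C)<\infty$. Null-homotopies descend to $C/tC$, and we conclude by induction on $m$.
\end{proof}

\begin{definition}
Put $\cT^1_X=\mathcal H^1(L_{X/B}^\vee)$ and $\Sigma_X=\operatorname{Proj}\operatorname{Sym}\cT^1_X$. A point of $\Sigma_X$ is a point $x$ of $X$ with a line in $H^{-1}(x^*L_{X/B})$. For a morphism $j:G\to X$ of lci schemes, let $\Sigma(j)\subset G\times_X\Sigma_X$ be the closed subscheme on which this line is killed by $j^*L_{X/B}\to L_{G/B}$.
\end{definition}

Both constructions commute with base change. We now describe them in coordinates over a field $K$. A {\sf chart} of $X$ is an open subset presented as the zero locus of functions $f_1,\dots,f_r$ on a smooth affine scheme $U=\Spec R$. Over the chart,
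$$
\Sigma_X=\{f=0,\ \textstyle\sum\xi_l\,df_l=0\}\subset U\times\bP^{r-1}.
$$
Complexes on the chart are dg modules over the Koszul algebra $E=\Kos(f)$, which has generators $\epsilon_l$ of degree $-1$ with $d\epsilon_l=f_l$. By truncating a semi-free resolution, we represent an object $A$ with cohomology in degrees $[n_1,n_2]$ by an $R$-flat dg module $M$ in degrees $[n_1-\dim U,n_2]$. If $A$ is coherent, $M$ can be taken finitely generated.

Give the variables $\xi_l$ degree $2$, and let $I$ be the graded dual of $K[\xi]$. Tate's resolution of $E$ over $E\otimes_RE$ gives the well-known formulas (cf.\ \cite{AB})
\begin{align}
M\otimes^{\mathbf L}_EM'&=(M\otimes_RM')[\xi]\otimes_{K[\xi]}I,\label{tor}\\
\mathbf R\Hom_E(M,M)&=\End_R(M)[\xi].\label{ext}
\end{align}
In (\ref{tor}) the differential is $d+\sum\xi_l(\epsilon_l\otimes1-1\otimes\epsilon_l)$. In (\ref{ext}) the module $M$ is finitely generated, the differential is the supercommutator with $d+\sum\xi_l\epsilon_l$, and the Yoneda product is given by composition.

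Let $j:G\to X$ be a morphism of lci $K$-schemes. Locally $G$ is the zero locus of functions $a_1,\dots,a_c$ on an affine scheme $T$ smooth over $U$. If $j$ is a closed embedding, we can take $T=U$ after shrinking $U$. Denote the generators of $\Kos(a)$ by $e_i$ and the corresponding contractions by $e_i^*$. Then $j$ is given by $\epsilon_l\mapsto\sum_i\phi_{il}e_i$, where $f_l=\sum_ia_i\phi_{il}$. Put $b_i=\sum_l\phi_{il}\xi_l$. We obtain
\begin{equation}\label{local}
\textstyle\sum\xi_lf_l=\sum a_ib_i,\qquad \Sigma(j)=\{a=b=0\}\subset T\times\bP^{r-1}.
\end{equation}
Indeed, $\phi$ is the map of cotangent complexes in degree $-1$, and the equations of $\Sigma_X$ follow from $a=b=0$ because $T$ is smooth over $U$.

\begin{definition}
We call $j:G\to X$ a {\sf probe} if $\Sigma(j)\cong\Spec K$. The resulting $K$-point of $\Sigma_X$ is the {\sf centre} of $j$. We write $\dim j$ for the dimension of $G$ at the point under $\Sigma(j)$.
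\end{definition}

\begin{example}\label{standard}
Every $K$-point $\sigma=(x,[\xi])$ of $\Sigma_X$ is the centre of a probe. Choose a chart in which $\xi=(1,0,\dots,0)$ and the ideal of $x$ is generated by coordinates $u_1,\dots,u_n$. Then $f_1=\sum u_iw_i$ with $w_i\in(u)$. Take
$$
a=(u_1,\dots,u_n,f_2,\dots,f_r),\qquad b=(w_1\xi_1,\dots,w_n\xi_1,\xi_2,\dots,\xi_r).
$$
This gives a probe $j_\sigma:G_\sigma\to X$. It is a closed embedding, and the ordinary scheme underlying $G_\sigma$ is the reduced point $x$. We put $\kappa_\sigma=j_{\sigma*}\cO_{G_\sigma}$.
\end{example}

\begin{proposition}\label{betti}
Let $A\in\cD(X)$, let $j:G\to X$ be a probe with centre $\sigma=(x,[\xi])$, and let $\omega$ be a shifted line bundle on $G$. Then the number
$$
\beta_\sigma(A)=2^{\dim j}\,h_n\bigl(\RG(G,j^*A\otimes\omega)\bigr)\in[0,\infty],\qquad n\ll0,
$$
depends only on $A$ and $\sigma$. In any chart containing $x$,
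\begin{equation}\label{formula}
\beta_\sigma(A)=2^{1-r}\,h\bigl(M\otimes_Rk(x),\ d+\textstyle\sum\xi_l\epsilon_l\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We first work in the local model (\ref{local}). By (\ref{tor}) we have $j^*A=C\otimes_{K[\xi]}I$, where $C=(M\otimes_R\Kos(a))[\xi]$. The complex $C$ is bounded below and flat over $\cO(T)[\xi]$. Its differential acts on the second factor as $\sum(a_ie_i^*-b_ie_i)$. Hence $e_i$ and $-e_i^*$ are null-homotopies for $a_i$ and $b_i$. Tensor $C$ with the exact \v Cech sequence
\begin{equation}\label{cech}
0\to K[\xi]\to\textstyle\bigoplus_lK[\xi]_{\xi_l}\to\dots\to K[\xi]_{\xi_1\cdots\xi_r}\to I[2r]\to0.
\end{equation}
We see that in very negative degrees the cohomology of $j^*A$ agrees, up to a shift, with that of the \v Cech complex formed by the localizations of $C$. The complex $C_{\xi_l}$ is contractible unless $\Sigma(j)$ meets the locus $\xi_l\ne0$. So $j^*A$ is bounded away from the point $\gamma\in G$ under $\Sigma(j)$.

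Near $\gamma$, change the equations linearly so that the centre has coordinates $(1:0:\dots:0)$. Then the \v Cech complex is quasi-isomorphic to the $2$-periodic complex $C_{\xi_1}$. Put $\xi_1=1$. We get a $\bZ/2$-graded complex $\bar C$ of flat modules over $\cO(T)[\xi_2,\dots,\xi_r]$. Since $j$ is a probe, $(a,b)$ is a maximal ideal of this ring, with residue field $K$ and height $\dim T+r-1$. It acts null-homotopically on $\bar C$. We localize at it and apply Lemma \ref{elem}:
$$
2^{\dim T+r-1}h(\bar C)=h(\bar C\otimes K)=2^c\,h(M\otimes_Rk(x),\,d+\epsilon_1).
$$
As $\dim j=\dim T-c$, the number $2^{\dim j}h(\bar C)$ is the right side of (\ref{formula}).

We have also shown that for $n\ll0$ the sheaves $\mathcal H^n(j^*A)$ are supported at $\gamma$. So they have no higher cohomology and are unchanged by twisting with a line bundle. By the hypercohomology spectral sequence, $h_n(\RG(G,j^*A\otimes\omega))=h(\bar C)$ for $n\ll0$.
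\end{proof}

The number $\beta_\sigma(A)$ is additive on direct sums, and morphisms with perfect cone preserve it. By (\ref{formula}) it is finite for coherent $A$. The same formula with $M=\Kos(a)$ gives
\begin{equation}\label{point}
\beta_{\sigma'}(\kappa_\sigma)\ne0\iff\sigma'=\sigma .
\end{equation}

Now let $X$ be lci over $B$. For $A\in\cD(X)$ and a point $\sigma$ of $\Sigma_X$ with values in a field $K$, we put $\beta_\sigma(A)=\beta_\sigma(A_K)$, where $A_K$ is the inverse image on $X_K=X\times_B\Spec K$. Since $B$ is regular of finite dimension, $A_K$ is bounded uniformly in $K$.

\begin{proposition}\label{detect}
If $\beta_\sigma(A)=0$ for all field-valued points $\sigma$ of $\Sigma_X$, then $A\in\cF(X)$.
\end{proposition}

\begin{proof}
Fix finitely many presentations as zero loci over $B$ that cover $X$. Let $x\in X$ have residue field $K$. Base change one of the presentations to $K$ and eliminate a maximal set of equations with independent differentials at $x$. We get a chart of $X_K$ with $df_l(x)=0$ for all $l$. The number $r$ and the range of degrees of $M$ are bounded independently of $x$.

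Put $C=(M\otimes_Rk(x))[\xi]$. The fibre of $\Sigma_X$ over $x$ is the whole of $\bP^{r-1}_K$. So by (\ref{formula}) all fibres of the $\bZ/2$-graded complex $C/(\xi_l-1)$ are acyclic. By Lemma \ref{elem}, $C_{\xi_l}$ is acyclic for every $l$. Now (\ref{tor}) and (\ref{cech}) show that $x^*A$ is a shift of $C$ by an amount depending only on $r$. Hence there is an $n_0$ such that $H^n(x^*A)=0$ for all $x$ and all $n<n_0$. It remains to apply Lemma \ref{elem} to a flat resolution of $A\otimes\mathcal H^0(\cO_X)$ on each affine open subset.
\end{proof}

\section{Equivalences defined by correspondences}

Let $X$ and $Y$ be lci over $B$. Consider a diagram of $B$-schemes
\begin{equation}\label{corr}
X\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }Y
\end{equation}
in which $p$ and $q$ are lci and $q$ is proper. The functor $\Phi=\Phi_Z=q_*p^*$ preserves coherent and perfect complexes, so it induces a functor
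$$
\overline\Phi_Z:\dsing X\longrightarrow\dsing Y.
$$
The right adjoint of $\Phi$ is $\Psi=p_*(q^*(-)\otimes\omega_q)$. Both functors preserve the categories $\cD$ and $\cF$. So they induce an adjoint pair between $\dsingq X$ and $\dsingq Y$ \cite[Lemma 1.1]{O2}.

Since $p$ is lci, the map $\cT^1_Z\to\mathcal H^0(p^*\cT^1_X)$ is surjective. Thus $Z\times_X\Sigma_X$ is a closed subscheme of $\Sigma_Z$, and so is $Z\times_Y\Sigma_Y$. Put
$$
\Lambda=(Z\times_X\Sigma_X)\cap(Z\times_Y\Sigma_Y)\subset\Sigma_Z.
$$
A point of $\Lambda$ is a point $z$ of $Z$ with lines in $H^{-1}(z^*L_{X/B})$ and $H^{-1}(z^*L_{Y/B})$ that have the same image in $H^{-1}(z^*L_{Z/B})$. If $p$ is smooth, then $\Lambda=Z\times_Y\Sigma_Y$. Our conditions are the following.
\begin{itemize}
\item[(a)] The projections $\Lambda\to\Sigma_X$ and $\Lambda\to\Sigma_Y$ are isomorphisms.
\item[(b)] $d_p+d_q=0$ at the points of $Z$ under $\Lambda$.
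\end{itemize}
Over a field, (b) reads $2\dim Z=\dim X+\dim Y$. We call a functor an {\sf equivalence up to summands} if it is fully faithful and every object of the target is a direct summand of an object of the image.

\begin{theorem}\label{main}
If {\rm(a)} and {\rm(b)} hold, then $\overline\Phi_Z$ is an equivalence up to summands. If in addition $p$ is proper, then $\overline\Phi_Z$ is an equivalence of triangulated categories.
\end{theorem}

The proof rests on the fact that such a correspondence takes probes to probes.

\begin{lemma}\label{transport}
Let the base be a field. Let $j:G\to Y$ be a morphism of lci schemes, and let $j':G'=G\times_YZ\to X$ be the induced morphism. Then $G'$ is lci, $\dim G'=\dim G+d_q$, and $\Sigma(j')\cong\Sigma(j)\times_{\Sigma_Y}\Lambda$ over $\Sigma_X$. The same holds with $X$ and $Y$ interchanged.
\end{lemma}

\begin{proof}
The morphism $G'\to G$ is a base change of $q$, which gives the first two claims. Pull back the triangle $L_Y\to L_G\oplus L_Z\to L_{G'}$ to an ordinary affine scheme over $G'$. We get an exact sequence
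$$
0\to H^{-1}(L_Y)\to H^{-1}(L_G)\oplus H^{-1}(L_Z)\to H^{-1}(L_{G'}).
$$
So an element $\xi\in H^{-1}(L_X)$ vanishes in $H^{-1}(L_{G'})$ exactly when there is an $\eta\in H^{-1}(L_Y)$ with $j^*\eta=0$ and $q^*\eta=p^*\xi$. This $\eta$ is unique, and it vanishes at the same points as $\xi$. This identifies the functors of points.
\end{proof}

\begin{corollary}\label{scale}
Let $\lambda$ be a $K$-point of $\Lambda$ with images $z$, $\sigma$, $\tau$ in $Z$, $\Sigma_X$, $\Sigma_Y$. Let $A\in\cD(X)$ and $N\in\cD(Y)$.

{\rm 1)} If the fibre $\Lambda_\tau$ is $\Spec K$, then $\beta_\tau(\Phi A)=2^{-d_q(z)}\beta_\sigma(A)$.

{\rm 2)} If the fibre $\Lambda_\sigma$ is $\Spec K$, then $\beta_\sigma(\Psi N)=2^{-d_p(z)}\beta_\tau(N)$.
\end{corollary}

\begin{proof}
By base change we may assume that $B=\Spec K$. Let $j:G\to Y$ be a probe with centre $\tau$. By Lemma \ref{transport}, $j'$ is a probe with centre $\sigma$, and $\dim j'=\dim j+d_q(z)$. Base change gives $\RG(G,j^*\Phi A)=\RG(G',j'^*A)$. So 1) follows from Proposition \ref{betti}. The proof of 2) is the same, with a twist by $\omega_q$.
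\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (a), (b) and Corollary \ref{scale}, the functors $\Psi\Phi$ and $\Phi\Psi$ preserve all the numbers $\beta$. Let $A$ be coherent, and let $C$ be the cone of the unit $A\to\Psi\Phi A$. The unit splits after applying $\Phi$, so $\Phi\Psi\Phi A\cong\Phi A\oplus\Phi C$. Since $\beta_\tau(\Phi\Psi\Phi A)=\beta_\tau(\Phi A)<\infty$, we get $\beta_\tau(\Phi C)=0$ for all $\tau$. Hence $\beta_\sigma(C)=0$ for all $\sigma$, and $C\in\cF(X)$ by Proposition \ref{detect}. By adjunction and Lemma \ref{big}, the functor $\overline\Phi_Z$ is fully faithful.

Let $N$ be coherent on $Y$, and let $C'$ be the cone of the counit $\Phi\Psi N\to N$. We have $\Psi\Phi\Psi N\cong\Psi N\oplus\Psi C'[-1]$ and $\beta_\sigma(\Psi N)<\infty$. The same argument gives $C'\in\cF(Y)$. If $p$ is proper, then $\Psi N$ is coherent, and $\overline\Phi_Z$ is essentially surjective.

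In general, Lemma \ref{big} gives a morphism $N'\to\Phi\Psi N$ from a coherent object such that $N'\to N$ has perfect cone. Write $\Psi N$ as a filtered homotopy colimit of perfect complexes and truncate them below in a fixed degree. This presents $\Psi N$ as a colimit of coherent objects $A_i$ that are uniformly bounded below. Then $\Phi\Psi N$ is the colimit of the $\Phi A_i$, which are also uniformly bounded below. Since $N'$ is coherent, the morphism $N'\to\Phi\Psi N$ factors through some $\Phi A_i$. Therefore $N$ is a direct summand of $\Phi A_i$ in $\dsing Y$.
\end{proof}

\begin{example}
To recover \cite[Theorem 2.1]{O2}, take $X$, $Y$, $Z$ as in the Introduction, and $B=S$. Let $\cE$ have rank $r$, and let $s_1,\dots,s_r$ be the local components of the section. Since $L_{X/S}=\cE^\vee|_X[1]$, we have $\Sigma_X=Z$. The divisor $Y$ is given by $\sum s_lt_l$. This equation and its derivatives along the fibres generate the ideal $(s_1,\dots,s_r)$, so $\Sigma_Y=Z$. Hence $\Lambda=Z$, and both projections are the identity. Finally $d_p=r-1=-d_q$.
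\end{example}

\begin{remark}
For proper $p$, the regularity of $B$ is needed only to bound the complexes $A_K$. For any noetherian $B$, the proof applies to complexes of finite Tor-dimension over $B$, and shows that on the coherent ones the unit and counit have perfect cones. So the quotients of these categories by the perfect complexes are equivalent. This contains the relative theorem of Burke and Walker \cite[Theorem 2.10]{BW}.
\end{remark}

\section{Necessity of the conditions}

In this section the base is an algebraically closed field $k$. Our aim is to prove two theorems.

\begin{theorem}\label{converse}
In the diagram {\rm(\ref{corr})}, let $Z\to X\times Y$ be a closed embedding, and let $\Lambda\to\Sigma_Y$ have finite fibres. Suppose that $\operatorname{char}k\ne2$ or that $q$ is a closed embedding. Then $\overline\Phi_Z$ is an equivalence up to summands if and only if {\rm(a)} and {\rm(b)} hold.
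\end{theorem}

A closed fibre of $\Lambda\to\Sigma_Y$ is a closed subscheme of a fibre of $q$ lying over the singular locus of $X$. So the finiteness is automatic if $q$ is finite, or if this singular locus is affine, for instance finite.

In the second theorem the singularities are arbitrary.

\begin{theorem}\label{different}
Let $X$ and $Y$ be ordinary equidimensional $k$-schemes with $\dim X\ne\dim Y$. Let $Z\subset X\times Y$ be a closed subscheme whose projections $p$ and $q$ are lci, with $p$ proper and $q$ finite. Suppose that $\operatorname{char}k\ne2$ or that $q$ is a closed embedding. Then $\overline\Phi_Z$ is an equivalence if and only if $X$ is lci, $Y$ has only hypersurface singularities, and {\rm(a)} and {\rm(b)} hold.
\end{theorem}

We first show that an embedded probe can be recognized from its Ext algebra. For a coherent object $N$ put $e(N)=\dim\Ext^n(N,N)+\dim\Ext^{n+1}(N,N)$, where $n\gg0$. For odd $n\gg0$, let $t(N)$ be the codimension in $\Ext^{2n}(N,N)$ of the span of the products
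$$
\alpha\alpha',\qquad\text{where }\alpha,\alpha'\in\Ext^n(N,N)\text{ and }\alpha\alpha'=-\alpha'\alpha.
$$
For the objects below, the proof shows that these numbers do not depend on $n$.

\begin{proposition}\label{recog}
Let $j:G\to X$ be a closed embedding of lci schemes with $\Sigma(j)$ finite. Let $N=j_*\omega$ for a shifted line bundle $\omega$.

{\rm 1)} We have
$$
e(N)\ge\sum_{\lambda\in\Sigma(j)}2^{\dim X+1-2\dim G},
$$
with the dimensions taken under $\lambda$. Equality holds if and only if $\Sigma(j)$ is reduced. In particular, $e(N)=0$ exactly when $\Sigma(j)$ is empty.

{\rm 2)} Let $\operatorname{char}k\ne2$. Then $t(N)\ge\operatorname{length}\Sigma(j)$, and $t(N)=1$ if $j$ is a probe.
\end{proposition}

\begin{proof}
Use the model (\ref{local}) with $T=U$. By (\ref{ext}), the local Ext algebra is the cohomology of $\cA=\End_R(\Kos(a))[\xi]$. This is the Clifford algebra of the free module $H$ with basis $e_i,e_i^*$. Its differential $\partial$ is an odd derivation with $\partial e_i=a_i$ and $\partial e_i^*=b_i$. For any basis $v_1,\dots,v_{2c}$ of $H$, the ordered monomials identify the complex $\cA$ with the Koszul complex of $\partial v_1,\dots,\partial v_{2c}$.

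In particular, the cohomology of $\cA$ is a finitely generated graded module over $R[\xi]/(a,b)$. Since $\Sigma(j)$ is finite, the sheaves $\mathcal Ext^n(N,N)$ have finite support for $n\gg0$. The local-to-global spectral sequence and Serre's theorem on graded modules now give
\begin{equation}\label{sum}
\Ext^n(N,N)=\bigoplus_{\lambda\in\Sigma(j)}H^{n\bmod2}(\cA_\lambda),\qquad n\gg0,
\end{equation}
compatibly with products. Here $\cA_\lambda$ is obtained from $\cA$ by setting a coordinate $\xi_l$ that is nonzero at $\lambda$ equal to $1$, and passing to the local ring $(\cO,\fm)$ of $U\times\bP^{r-1}$ at $\lambda$.

1) The ring $\cO$ has dimension $m=\dim U+r-1$, and $h(\cA_\lambda\otimes k)=2^{2c}$. By Lemma \ref{elem},
$$
h(\cA_\lambda)\ge2^{2c-m}=2^{\dim X+1-2\dim G}.
$$
Equality holds if $(a,b)=\fm$. Conversely, equality implies that $\fm$ kills the zeroth Koszul homology $\cO/(a,b)$.

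2) The matrix entries of a coboundary lie in $(a,b)$. So the ordinary trace of matrices, taken without signs, induces a map
$$
\operatorname{tr}:H^0(\cA_\lambda)\to\cO/(a,b)=\cO_{\Sigma(j),\lambda}.
$$
It is surjective, since it is $\cO$-linear and $\operatorname{tr}(1)=2^c$. It satisfies $\operatorname{tr}(\alpha\alpha')=\operatorname{tr}(\alpha'\alpha)$ also for odd elements, so it kills the products of anticommuting elements. With (\ref{sum}) this gives the inequality.

If $j$ is a probe, then $(a,b)=\fm$. Choose a basis of $H\otimes\cO$ such that $\partial v_1,\dots,\partial v_m$ is a regular system of parameters and $\partial v_i=0$ for $i>m$. The ordered monomials in the $v_i$ with $i>m$ form a $k$-basis of the cohomology of $\cA_\lambda$. So this cohomology is the Clifford algebra of a quadratic form over $k$, possibly degenerate. Choose an orthogonal basis for this form. Every even monomial other than $1$ is the product of a basis vector and an odd monomial not involving it, and these two anticommute. Hence $t(N)\le1$.
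\end{proof}

\begin{lemma}\label{etale}
Let $Z\to X\times Y$ be a closed embedding satisfying {\rm(b)}. If every closed fibre of $\Lambda\to\Sigma_X$ and of $\Lambda\to\Sigma_Y$ is one reduced point, then {\rm(a)} holds.
\end{lemma}

\begin{proof}
It suffices to show that the projections are \'etale. Take charts $\{f=0\}\subset U$ and $\{g=0\}\subset V$ of $X$ and $Y$, with $r$ and $s$ equations. Locally $Z$ is the zero locus of $a_1,\dots,a_c$ in $U\times V$, and its projections are given by relations $f_l=\sum a_i\phi_{il}$ and $g_l=\sum a_i\psi_{il}$. Put
$$
\hat U=U\times\bA^r,\quad\hat V=V\times\bA^s,\quad W_X=\textstyle\sum\xi_lf_l,\quad W_Y=\sum\eta_lg_l,\quad b=\psi\eta-\phi\xi .
$$
Then $W_Y-W_X=\sum a_ib_i$. The affine cones over $\Sigma_X$ and $\Sigma_Y$ are the critical schemes $\Crit(W_X)$ and $\Crit(W_Y)$. The cone $\hat\Lambda$ over $\Lambda$ is the zero scheme of the map $\nu=(a,b)$ to $k^{2c}$. Condition (b) says that $2c=\dim\hat U+\dim\hat V$.

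Fix a closed point $\lambda$ of $\hat\Lambda$ off the zero section. Let $u_i$ and $v_l$ be local coordinates on $\hat U$ and $\hat V$, and let $\langle\,,\rangle$ be the polar form of the quadratic form $\sum a_ib_i$ on $k^{2c}$. Then
$$
\langle\nu,\partial_{u_i}\nu\rangle=-\partial_{u_i}W_X.
$$
Differentiating in $v_l$ shows that the spans $H_U$ and $H_V$ of the vectors $\partial_{u_i}\nu(\lambda)$ and $\partial_{v_l}\nu(\lambda)$ are orthogonal. Each of the two families is linearly independent, because the fibres are reduced points. Therefore $H_V=H_U^\perp$.

Choose vectors $w_j$ that give a basis of $k^{2c}/H_U$. Near $\lambda$ the ideal of $\hat\Lambda$ is generated by the $\partial_{u_i}W_X$ and the $\langle\nu,w_j\rangle$. The matrix $\partial_{v_l}\langle\nu,w_j\rangle(\lambda)$ is invertible, since it represents the pairing between $H_U^\perp$ and $k^{2c}/H_U$. So $\hat\Lambda$ is \'etale over $\Crit(W_X)$ at $\lambda$. The other projection is treated symmetrically.
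\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
One direction is Theorem \ref{main}. Suppose that $\overline\Phi_Z$ is an equivalence up to summands.

Let $\tau$ be a closed point of $\Sigma_Y$. By base change $\Psi\kappa_\tau=j'_*\omega$, where $j':G_\tau\times_YZ\to X$ and $\omega$ is the inverse image of $\omega_q$. The morphism $j'$ is a closed embedding because $Z\subset X\times Y$. So $\Psi\kappa_\tau$ is coherent. By Lemma \ref{transport}, $\Sigma(j')=\Lambda_\tau$, which is finite. For coherent $A$ we have, in the categories of singularities,
$$
\Hom(\Phi A,\Phi\Psi\kappa_\tau)=\Hom(A,\Psi\kappa_\tau)=\Hom(\Phi A,\kappa_\tau).
$$
Every object is a summand of some $\Phi A$, so the counit $\Phi\Psi\kappa_\tau\to\kappa_\tau$ has perfect cone. Hence the algebra homomorphism
$$
\Psi:\Ext^*(\kappa_\tau,\kappa_\tau)\to\Ext^*(\Psi\kappa_\tau,\Psi\kappa_\tau)=\Ext^*(\Phi\Psi\kappa_\tau,\kappa_\tau)
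$$
is bijective in large degrees.

We now apply Proposition \ref{recog}. Since $e(\Psi\kappa_\tau)=e(\kappa_\tau)>0$, the fibre $\Lambda_\tau$ is not empty. Its length is at most $1$. This is clear if $q$ is a closed embedding, and it follows from $t(\Psi\kappa_\tau)=t(\kappa_\tau)=1$ if $\operatorname{char}k\ne2$. So $\Lambda_\tau$ is one reduced point. The equality $e(\kappa_\tau)=e(\Psi\kappa_\tau)$ becomes
$$
\dim Y-2\dim G_\tau=\dim X-2(\dim G_\tau+d_q).
$$
As $\dim X-\dim Y=d_q-d_p$, this proves (b).

Now let $\sigma$ be a closed point of $\Sigma_X$. Take two closed points of $\Lambda_\sigma$, with images $\tau$ and $\tau'$ in $\Sigma_Y$. Apply Corollary \ref{scale}, 1) to $A=\Psi\kappa_\tau$. It shows that $\beta_\tau(\kappa_\tau)$ and $\beta_{\tau'}(\kappa_\tau)$ are both positive multiples of $\beta_\sigma(A)$. So $\tau=\tau'$ by (\ref{point}), and $\Lambda_\sigma$ has at most one point.

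We have $\Phi\kappa_\sigma=j''_*\cO$ for the closed embedding $j'':G_\sigma\times_XZ\to Y$, and $\Sigma(j'')=\Lambda_\sigma$. Full faithfulness and Lemma \ref{big} give
$$
e(\Phi\kappa_\sigma)=e(\kappa_\sigma)=2^{\dim X+1-2\dim G_\sigma}.
$$
Thus $\Lambda_\sigma$ is not empty. By (b), the exponent equals $\dim Y+1-2(\dim G_\sigma+d_p)$. So $\Lambda_\sigma$ is reduced by Proposition \ref{recog}, and Lemma \ref{etale} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{different}]
By Theorems \ref{main} and \ref{converse}, it remains to show that if $\overline\Phi_Z$ is an equivalence, then $Y$ has hypersurface singularities and $X$ is lci.

The right adjoint $\Psi$ and the left adjoint $\Psi'=p_*(q^*(-)\otimes\omega_p)$ preserve coherent and perfect complexes. So both induce quasi-inverses of $\overline\Phi_Z$. Let $y\in Y$ be a closed point. The complex $q^*k(y)$ has finite support. Therefore $\Psi'k(y)\cong\Psi k(y)[d]$, where $d=d_p-d_q=\dim Y-\dim X\ne0$. It follows that $k(y)\cong k(y)[d]$ in $\dsing Y$. Hence the Betti numbers of the residue field of $\cO_{Y,y}$ are bounded. Their generating series dominates $(1-t^2)^{-r}$, where $r$ is the number of equations in a minimal presentation of $\cO_{Y,y}$ (see \cite[\S7.1]{Av2}). So $r\le1$.

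In particular, $Y$ and $Z$ are lci. The triangle $p^*L_X\to L_Z\to L_p$ shows that $H^{-2}(x^*L_X)=0$ at every closed point $x\in p(Z)$, so $X$ is lci there. For a closed point $x\notin p(Z)$ we have $\Phi k(x)=0$. Then $k(x)$ is perfect, and $X$ is regular at $x$.
\end{proof}

The next two examples show that Theorem \ref{converse} needs its assumptions on the fibres and on the characteristic.

\begin{example}
Let $S\leftarrow\tilde S\to S^+$ be a standard flop of smooth threefolds. Multiply the three varieties by $X_0=\Spec k[z]/(z^2)$. The functor $\Phi_Z$ is then an equivalence even of derived categories, by \cite{BO} and base change. But $\Lambda=\Sigma_{X_0}\times\tilde S$ is not finite over $\Sigma_Y=\Sigma_{X_0}\times S^+$.
\end{example}

\begin{example}
Let $\operatorname{char}k=2$. Put
$$
X=\Spec k[z,u_1,u_2]/(z^2),\qquad Y=\Spec k[w,y_1,y_2,v_1,v_2]/(w^2+y_1y_2).
$$
Let $Z=X\times\Spec k[t_1,t_2]$, let $p$ be the projection, and define $q$ by
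$$
w=z+t_1t_2,\qquad y_i=t_i^2,\qquad v_i=u_i+t_i.
$$
Then $Z$ is closed in $X\times Y$, and $\cO_Z=\cO_Y[t_1,t_2]/(t_1^2+y_1,t_2^2+y_2)$. So $q$ is finite, flat and lci of degree $4$. Both (a) and (b) fail, since $\Lambda=q^{-1}(\Sigma_Y)$ and $d_p+d_q=2$. We claim that $\overline\Phi_Z$ is nevertheless an equivalence up to summands.

The functor $\Psi\Phi$ is the tensor product with the $\cO_X$-bimodule $\cK=\End_{\cO_Y}(\cO_Z)$, and the unit comes from the inclusion $\cO_X\subset\cK$. As a left $\cO_Z$-module, $\cK$ has the basis $1,\partial_1,\partial_2,\partial_1\partial_2$, where $\partial_i$ is the $\cO_Y$-derivation dual to $t_i$. The operator $\delta=[z,-]$ is $\cO_Z$-linear, has square zero, and satisfies
$$
\delta(\partial_1)=t_2,\qquad\delta(\partial_2)=t_1,\qquad\delta(\partial_1\partial_2)=t_1\partial_1+t_2\partial_2+1.
$$
Thus $\cK/\cO_X=\cO_X\otimes_kQ$, where $\delta$ acts on $Q=k[t_1,t_2]\{1,\partial_1,\partial_2,\partial_1\partial_2\}/k$. For the filtration by order, the leading term of $\delta$ is the Koszul differential, which is exact on $Q$. So $\delta$ is exact on $Q$. Hence $\cK/\cO_X$ is free over
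$$
k[z,\delta]/(z^2,\delta^2)=k[z]/(z^2)\otimes k[z]/(z^2).
$$
The scheme $X\times X$ is an affine space over this ring, so $\cK/\cO_X$ has a finite resolution by flat bimodules. Therefore the cone of the unit lies in $\cF(X)$, and $\overline\Phi_Z$ is fully faithful.

Finally, $\Phi(\cO_X/z)=k[t_1,t_2,v_1,v_2]$. Its even part in the $t_i$ is $\cO_Y$, and its odd part is isomorphic to the ideal $(w,y_1)$. So the image of $\overline\Phi_Z$ contains $\cO_Y/(w,y_1)$. It then contains the cone of $y_2$ on this module, which is the structure sheaf of the singular locus $\bA^2\subset Y$. That sheaf generates $\dsing Y$ up to summands, because every object is a summand of one supported on the singular locus \cite{O3}.
\end{example}

\section{Application to Landau-Ginzburg models}

Let $k$ be algebraically closed. A Landau-Ginzburg model here is a smooth variety $U$ with a nonconstant regular function $f$. Following \cite{O1,O2}, its category of D-branes of type B is the product of the categories $\dsing{U_t}$, where $U_t$ is the fibre over $t\in k$.

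Let $(U,f)$ and $(V,W)$ be two models. Let $\Gamma$ be a smooth variety with morphisms $p:\Gamma\to U$ and $q:\Gamma\to V$ such that $q$ is proper and $f\circ p=W\circ q$. Consider the ordinary scheme
$$
C=p^{-1}\Crit(f)\cap q^{-1}\Crit(W)\subset\Gamma .
$$
A subscript $t$ denotes the fibre over $t$.

\begin{theorem}\label{LG}
Suppose that $2\dim\Gamma=\dim U+\dim V$ and that $C_t$ maps isomorphically onto $\Crit(f)_t$ and onto $\Crit(W)_t$. Then
$$
\overline\Phi_{\Gamma_t}:\dsing{U_t}\to\dsing{V_t}
$$
is an equivalence up to summands, and an equivalence if $p$ is proper. Conversely, let $\Gamma\subset U\times V$ be finite over $V$, let $V_t$ be singular, and let $\operatorname{char}k\ne2$. If $\overline\Phi_{\Gamma_t}$ is an equivalence up to summands, then both conditions hold.
\end{theorem}

\begin{proof}
Morphisms of smooth varieties are lci, so $U_t\leftarrow\Gamma_t\to V_t$ is a diagram of the form (\ref{corr}). The schemes of singularities of the three fibres are their intersections with the critical schemes. Hence $\Lambda=C_t$, and Theorems \ref{main} and \ref{converse} apply.
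\end{proof}

\begin{corollary}
Suppose that $2\dim\Gamma=\dim U+\dim V$ and that $C$ maps isomorphically onto both critical schemes. Then the two models have equivalent categories of D-branes of type B up to summands. If $p$ is proper, these categories are equivalent.
\end{corollary}

\begin{example}
Let $f$ and $g$ be functions on a smooth variety $S$. Suppose that $D=\{g=0\}$ is a smooth connected divisor on which $f$ is not constant. For any function $\varphi$ on $S\times\bA^1$, consider $W=f+xg+g^2\varphi$ on the open set $V=\{1+g\,\partial_x\varphi\ne0\}$. Its critical scheme is $\{g=0,\ df+x\,dg=0\}$, which projects isomorphically onto $\Crit(f|_D)$. So $\Gamma=D\times\bA^1$ identifies the B-branes of $(D,f|_D)$ and $(V,W)$ up to summands. For $\varphi=0$ these are the models of \cite[Corollary 3.2]{O2}.
\end{example}

\begin{example}
Let $\varphi$ be a function on a smooth surface $T$ with exactly one critical point. Suppose that its zero divisor consists of two smooth curves $F$ and $F'$ meeting transversally at that point, and that $F$ is projective. For any model $(U,f)$, the correspondence $\Gamma=U\times F$ gives an equivalence between the B-branes of $(U,f)$ and of $(U\times T,f+\varphi)$. The genus of $F$ is arbitrary. If it is positive, the functor is not fully faithful on derived categories, since $H^1(F,\cO_F)$ gives extra self-extensions of the image of a smooth point.
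\end{example}

\end{document}
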